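# Steady state statistics of driven diffusions at finite resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an overdamped driven diffusion on the torus in dimension $d\ge2$, observed for a time $T$ with spatial resolution $\epsilon$. The joint fluctuations of occupation and current are known to obey a quadratic rate function when both are tested against fixed smooth functions. We prove that for $T\epsilon^d\to\infty$ the same law holds in the energy distance, in which entropy production is continuous. The upper bound holds at finite time and for every measurable set. The condition on the resolution is sharp. At the threshold, the rate function for occupation, current and measured cost acquires an extra term, which we compute.

## I. Introduction

A Brownian particle has no velocity. The closer one looks at its path, the faster it seems to move, as Perrin stressed [1]. Time averages behave better, and the fluctuation theory of diffusions rests on two of them: the occupation density and the current. Maes, Netočný and Wynants [2] obtained their joint law in the form $e^{-TI(\mu,j)}$ and expressed $I$ through entropy production and traffic. This extension of the Donsker–Varadhan theory [3] is now called level 2.5; see also [4,5].

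The functional $I$ contains $j^2/\mu$ and $|\nabla\mu|^2/\mu$, so it treats $\mu$ and $j$ as functions. In two or more dimensions the empirical density and current are not functions. The rigorous theory [6,7] therefore regards them as distributions, and in that topology entropy production is not continuous. In practice one averages over windows of some width $\epsilon$ and inserts the result into the thermodynamic formulas [8]. Dieball and Godec [9] showed that this coarse graining is unavoidable, because the variances diverge as $\epsilon\to0$. We determine how fine the resolution may be for the law $e^{-TI}$ to describe such measurements, and what replaces it at the limit of its validity.

Section II introduces the model and compares our answers with earlier work. Section III defines the energy distance. The three results are stated and proved in Section IV, and Section V gives two contractions. The appendices contain the estimates on stochastic integrals and a Gaussian representation of the noise.

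## II. Model and main results

### A. Basic example: constant drift on the torus

Let $K$ be a smooth even probability density on $\mathbb R^d$, supported in the unit ball. Put $K_\epsilon(x)=\epsilon^{-d}K(x/\epsilon)$ and $N=\epsilon^{-d}$, so that $N$ counts the resolved cells of the unit torus. A trajectory $(x_t)$ gives the profiles

$$
\mu^\epsilon(x)=\frac1T\int_0^TK_\epsilon(x-x_t)\,dt,\qquad 
j^\epsilon(x)=\frac1T\int_0^TK_\epsilon(x-x_t)\circ dx_t .\tag{1}
$$

Suppose that $dx_t=b\,dt+\sqrt{2D}\,dB_t$ with constant $b$ and $D$. Passing to the Itô integral gives

$$
j^\epsilon=b\mu^\epsilon-D\nabla\mu^\epsilon+\sqrt{2D}\,\zeta,\qquad 
\zeta(x)=\frac1T\int_0^TK_\epsilon(x-x_t)\,dB_t .\tag{2}
$$

The noise has $\mathbf E\int|\zeta|^2dx=d\,\|K\|_2^2\,N/T$. The ratio $N/T$ will govern the large deviations as well.

### B. General model

We take the periodic model of [2] on the unit torus of dimension $d\ge2$:

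$$
dx_t=(b+\nabla\cdot D)(x_t)\,dt+a(x_t)\,dB_t,\qquad b=\beta D(F-\nabla U),\quad a=\sqrt{2D}.\tag{3}
$$

The force $F$, the potential $U$ and the positive definite matrix $D$ are smooth, and the initial law is arbitrary. Write $j_\mu=b\mu-D\nabla\mu$. The stationary density $\rho$ is smooth and positive. We keep the definitions (1) and the definition of $\zeta$, and we let $\bar\mu_T$ be the unsmoothed occupation measure.

For a probability density $\mu$ and a vector-valued distribution $j$, the functional of [2] is

$$
I(\mu,j)=\frac14\int(j-j_\mu)\cdot(\mu D)^{-1}(j-j_\mu)\,dx\tag{4}
$$

if $\nabla\cdot j=0$ and $j-j_\mu\in L^1$, with $0/0=0$. Otherwise $I=\infty$. The letters $C,c$ denote positive constants that may change from line to line.

### C. Questions and first answers

**QA:** Does $e^{-TI}$ bound the law of the measured profiles at finite time?

It does, for all measurable sets at once, with errors of order $\epsilon+\sqrt{N/T}$ in the rate (Theorem 1).

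**QB:** At which resolutions does the large deviation principle hold in norm?

It holds in the energy distance when $N/T\to0$. Otherwise even the law of large numbers for the current fails in $L^1$ (Theorem 2).

**QC:** What happens when $N/T$ has a positive limit?

The noise on the scale $\epsilon$ then carries an extensive entropy, which adds an explicit term to $I$ (Theorem 3).

The closest rigorous result is the joint principle of Kusuoka, Kuwada and Tamura [6] for Brownian motion on compact manifolds. There the current lives in a Sobolev space of negative order; see [7] for diffusions with drift. Bebon, Godec and Rohde [10] recently proved finite-time concentration for the current tested against one fixed vector field. For the local times of Markov chains, upper bounds on arbitrary measurable sets are due to Brydges, van der Hofstad and König [11]. For kernel density estimators, the sharp bandwidth condition for $L^1$ convergence is due to Devroye [12], and large deviations in $L^1$ for Markov samples to Lei and Wu [13]. To our knowledge, none of the three theorems below is known.

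Several tools are borrowed. Lemma A1 is a spatial version of the self-normalized martingale bounds of [14]. Appendix B uses Knight's theorem [15] and a determinant limit of Kac–Murdock–Szegő type [16]. The extra term in Theorem 3 has the form known for quadratic functionals of Gaussian processes [17]. We do not treat the second setting of [2], a confined particle in $\mathbb R^d$.

## III. Thermodynamic considerations

### A. Entropy production and the energy distance

Define

$$
\sigma(\mu)=\int j_\mu\cdot(\mu D)^{-1}j_\mu,\qquad 
\Sigma(\mu,j)=\int j\cdot(\mu D)^{-1}j,\qquad 
\mathcal S(j)=\beta\int F\cdot j .
$$

These are the entropy production of (3) at density $\mu$, the entropy production of the dynamics that makes $(\mu,j)$ stationary, and the entropy flux. As in [2],

$$
I(\mu,j)=\tfrac14\big[\sigma(\mu)+\Sigma(\mu,j)\big]-\tfrac12\mathcal S(j).\tag{5}
$$

The set $\mathcal X=\{I<\infty\}$ consists of the pairs with $\nabla\cdot j=0$, $\sqrt\mu\in H^1$ and $j/\sqrt\mu\in L^2$ (Appendix A). We give it the *energy distance*

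$$
\operatorname{dist}\big((\mu,j),(\mu',j')\big)=\big\|\sqrt\mu-\sqrt{\mu'}\big\|_{H^1}+\big\|j/\sqrt\mu-j'/\sqrt{\mu'}\big\|_2 .
$$

Since $j_\mu/\sqrt\mu=b\sqrt\mu-2D\nabla\sqrt\mu$, every term of (5) is continuous on $\mathcal X$. Convergence in $\mathcal X$ implies convergence of both profiles in $L^1$. The level sets of $I$ are not compact, because currents can oscillate at bounded cost. The usual route through exponential tightness is therefore not available.

### B. Approximation and coercivity

Call a pair in $\mathcal X$ *regular* if it is smooth and $\mu>0$.

**Lemma 1.** *Regular pairs are dense in $\mathcal X$, and*
$$\operatorname{dist}\big((\mu,j),(\rho,j_\rho)\big)^2\le C\,I(\mu,j).$$

*Proof.* Take $\mu_s=(1-s)K_s*\mu+s$ and $j_s=(1-s)K_s*j$. These converge in $L^1$ as $s\downarrow0$. By convexity, the $L^2$ norms of $\nabla\sqrt{\mu_s}$ and $j_s/\sqrt{\mu_s}$ are at most those of $\nabla\sqrt\mu$ and $j/\sqrt\mu$. Their weak limits agree with the latter fields on $\{\mu>0\}$. The norm bounds then force strong convergence.

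It now suffices to prove the inequality for regular pairs. We use a standard decomposition, cf. [18]. Put $f=\sqrt{\mu/\rho}$ and $q=j-f^2j_\rho$, so that $j-j_\mu=q+\rho D\nabla f^2$. Both $j$ and $j_\rho$ are divergence free, so $\int q\cdot\nabla\log f^2=0$. Hence

$$
I(\mu,j)=\frac14\int q\cdot(\mu D)^{-1}q+\int\rho\,\nabla f\cdot D\nabla f .
$$

As $f\ge0$ and $\int f^2\rho=1$, we have $\int(f-1)^2\rho\le2\operatorname{Var}_\rho f$. The Poincaré inequality gives $\|f-1\|_{H^1}^2\le CI$. Finally,
$$\frac{j}{\sqrt\mu}-\frac{j_\rho}{\sqrt\rho}=\frac{q}{\sqrt\mu}+(f-1)\frac{j_\rho}{\sqrt\rho}.\qquad\square$$

## IV. Joint occupation-current statistics

### A. Definitions

For $\delta>0$, let $I_\delta(\mu,j)$ be the integral (4) with $(\mu D)^{-1}$ replaced by $((\mu+\delta)D)^{-1}$, and without the constraint on $\nabla\cdot j$. The *measured cost* is $R_T=I_\delta(\mu^\epsilon,j^\epsilon)$. With

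$$
u=\mu^\epsilon+\delta,\qquad \|f\|_u^2=\int\frac{|f|^2}{u}\,dx,\qquad w=a^{-1}(j^\epsilon-j_{\mu^\epsilon}),
$$

it equals $\frac12\|w\|_u^2$.

The pair (1) is in general not in $\mathcal X$, because the path is open and $\mu^\epsilon$ may vanish. We make two corrections that require no knowledge of the dynamics. We close the path by a shortest segment from $x_T$ to $x_0$, whose contribution to (1) we call $j^{\rm cl}$. We also add one unit of time per cell, as in Laplace's rule of succession. This gives the regular pair

$$
\tilde\mu_T=\frac{\mu^\epsilon+N/T}{1+N/T},\qquad 
\tilde j_T=\frac{j^\epsilon+j^{\rm cl}}{1+N/T}.\tag{6}
$$

### B. Result 1: a finite-time bound for arbitrary events

**Theorem 1.** *There are $C,\epsilon_0>0$, depending only on $b,D,K$, such that for all $T,\delta>0$ and $\epsilon\le\epsilon_0$,*

$$
\mathbf E\,e^{(1-C\epsilon)TR_T}\le e^{C\epsilon T}(1+1/\delta)^{CN}.\tag{7}
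$$

*Moreover, if $\eta_T=C(\epsilon+\sqrt{N/T})<1$, then for every Borel set $\mathcal A\subset\mathcal X$,*

$$
\mathbf P\big((\tilde\mu_T,\tilde j_T)\in\mathcal A\big)\le\exp\Big\{-T\Big[(1-\eta_T)\inf_{\mathcal A}I-\eta_T\Big]\Big\}.\tag{8}
$$

*Proof.* Put $L=N\log(1+1/\delta)$. Lemmas A1 and A2 give

$$
\mathbf E\,e^{T\|\zeta\|_u^2/2}\le e^{CL},\qquad 
\mathbf E\,e^{cT\|w-\zeta\|_u^2/\epsilon^2}\le e^{C(T+L)} .
$$

For $p\in(0,1)$, convexity of the square yields

$$
(1-p)^2R_T\le(1-p)\,\frac{\|\zeta\|_u^2}{2}+p\,\frac{\|w-\zeta\|_u^2}{2p^2}.
$$

Choose $p=\epsilon/\sqrt{2c}$ and apply Hölder's inequality. This proves (7).

Now take $\delta=N/T\le1$. By (6),

$$
I(\tilde\mu_T,\tilde j_T)=\frac{\|w+a^{-1}(j^{\rm cl}-\delta b)\|_u^2}{2(1+\delta)} .
$$

We have $\|j^{\rm cl}\|_1\le C/T$ and $\|j^{\rm cl}\|_\infty\le CN/T$, so $\|j^{\rm cl}\|_u^2\le C/T\le C\delta$. Also $\|\delta b\|_u^2\le C\delta$. Therefore
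$$I(\tilde\mu_T,\tilde j_T)\le(1+\sqrt\delta)R_T+C\sqrt\delta.$$
Since $L/T\le C\sqrt\delta$, Chebyshev's inequality and (7) give (8). $\square$

For $\epsilon=T^{-1/(d+2)}$, the error $\eta_T$ is of order $T^{-1/(d+2)}$. In the basic example $w=\zeta$, and Lemma A1 gives directly $\mathbf E e^{TR_T}\le(1+1/\delta)^{d\|K\|_\infty N/2}$.

### C. Result 2: the sharp resolution threshold

**Theorem 2.** *Let $\epsilon=\epsilon(T)\to0$ as $T\to\infty$.*

*(a) If $T\epsilon^d\to\infty$, then for every Borel set $\mathcal A\subset\mathcal X$, with interior $\mathcal A^\circ$ in the energy distance,*

$$
-\inf_{\mathcal A^\circ}I\le\liminf_{T\to\infty}\frac1T\log\mathbf P\big((\tilde\mu_T,\tilde j_T)\in\mathcal A\big)\le\limsup_{T\to\infty}\frac1T\log\mathbf P\big((\tilde\mu_T,\tilde j_T)\in\mathcal A\big)\le-\inf_{\mathcal A}I .
$$

*(b) Otherwise there is $c>0$ with $\limsup_T\mathbf P(\|j^\epsilon-j_\rho\|_1\ge c)>0$.*

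By Lemma 1, $I$ is bounded away from zero on $\{\|j-j_\rho\|_1\ge c\}$. So in case (b) the upper bound fails already in $L^1$, and no correction that is small in $L^1$ can restore it. In case (a), the pairs (1) and (6) are exponentially equivalent in $L^1$, by (8) and $\|j\|_1\le C(1+\sqrt I)$.

*Proof of (a).* The upper bound is (8). For the lower bound it suffices, by Lemma 1 and the continuity of $I$, to consider a ball around a regular pair $(\mu,j)$.

We use the tilt of [2]. Let $\mathbf P'$ be the law of (3) with $b$ replaced by $b'=(j+D\nabla\mu)/\mu$, and mark its quantities by a prime. Its stationary pair is $(\mu,j)$. Theorem 1 for $\mathbf P'$ gives $I'(\tilde\mu_T,\tilde j_T)\to0$ in probability. By Lemma 1, the ball then has $\mathbf P'$-probability tending to one.

With $v=a^{-1}(b'-b)$, Girsanov's formula on $[0,T]$ reads

$$
\frac1T\log\frac{d\mathbf P'}{d\mathbf P}=\frac1T\int_0^Tv(x_t)\cdot dB'_t+\frac12\int|v|^2\,d\bar\mu_T .\tag{9}
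$$

Under $\mathbf P'$ this tends to $\frac12\int|v|^2\mu=I(\mu,j)$, which gives the lower bound.

*Proof of (b).* Work along a sequence on which $N\ge\alpha T$ for some $\alpha>0$, and put $\lambda=(\alpha T)^{-1/d}\ge\epsilon$. For fixed $s\in(0,1)$, Lemma A2 with $\delta=1$ shows that $\|\nabla\mu^{s\lambda}\|_1$ is bounded in probability. By compactness and the ergodic theorem, $\mu^{s\lambda}\to\rho$ in $L^1$, in probability.

Call a kernel $H(x,y)$ *admissible* if it vanishes for $|x-y|>C\lambda$ and satisfies $|H|+\lambda|\nabla_yH|\le C\lambda^{-d}$. For such a kernel,

$$
\Big\|\int H(\cdot,y)(\bar\mu_T-\rho)(dy)\Big\|_1\le C\big(s+\|\mu^{s\lambda}-\rho\|_1\big).
$$

Since $s$ is arbitrary, the left side tends to zero in probability.

Fix a smooth, compactly supported, divergence-free field $\psi\neq0$; it has mean zero. Put
$$\phi_x(y)=\lambda^{-d}D(x)^{-1}\psi\big((y-x)/\lambda\big),\qquad Z(x)=\int\phi_x\cdot j^\epsilon.$$
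Then $\|Z\|_1\le C\|j^\epsilon-j_\rho\|_1+C\lambda$.

The field $\chi_x=K_\epsilon*\phi_x$ has the same form as $\phi_x$, with $\psi$ replaced by $K_{\epsilon/\lambda}*\psi$. The $L^2$ norm of $K_s*\psi$ is continuous in $s\in[0,1]$. It never vanishes, because the Fourier transforms of both factors are entire. It is therefore bounded below.

Converting to an Itô integral and using $\nabla_y\cdot(D(x)\chi_x)=0$, we get

$$
Z(x)=M_x+\int H(x,y)\,\bar\mu_T(dy),\qquad M_x=\frac1T\int_0^T\chi_x(x_t)\cdot a(x_t)\,dB_t,
$$

where $H(x,y)=b(y)\cdot\chi_x(y)+\nabla_y\cdot[(D(y)-D(x))\chi_x(y)]$. This kernel is admissible, and $\int H(x,y)\rho(y)\,dy=\int\chi_x\cdot j_\rho=O(\lambda)$. Hence $\|Z-M\|_1\to0$ in probability.

The bracket of $M_x$ is $\langle M_x\rangle=2\alpha\int\lambda^d\chi_x\cdot D\chi_x\,d\bar\mu_T$. Its kernel is admissible too, and its integral against $\rho$ is bounded below. Thus $\int\langle M_x\rangle\,dx\le C$ and, for large $T$, $\mathbf E\int\langle M_x\rangle^{3/4}dx\ge c$. The Burkholder–Davis–Gundy and Doob inequalities give $\mathbf E\|M\|_{3/2}^{3/2}\ge c$, while $\mathbf E\|M\|_2^2\le C$. By interpolation, $\mathbf E\|M\|_1\ge c$. The Paley–Zygmund inequality then gives $\mathbf P(\|M\|_1\ge c')\ge c'$ for some $c'>0$. $\square$

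### D. Result 3: the rate function at critical resolution

Fix $\delta>0$ and suppose that $N/T\to\alpha\in(0,\infty)$. Let $\hat K(k)=\int K(x)e^{-2\pi ik\cdot x}dx$. For a density $\mu$, put $g=\sqrt{\mu/(\mu+\delta)}$ and

$$
\Lambda_\mu(\theta)=-\frac d2\int dx\int_{\mathbb R^d}dk\,\log\big(1-\theta\,g(x)^2\hat K(k)^2\big),\qquad 
\Psi_\mu(e)=\sup_{\theta<1}\{\theta e-\alpha\Lambda_\mu(\theta)\}.
$$

**Theorem 3.** *The triple $(\mu^\epsilon,j^\epsilon,R_T)$ satisfies the large deviation principle in $L^1\times H^{-d}\times\mathbb R$, at speed $T$. Its good rate function is*

$$
J(\mu,j,r)=I(\mu,j)+\Psi_\mu\big(r-I_\delta(\mu,j)\big)\tag{10}
$$

*for $(\mu,j)\in\mathcal X$, and $J=\infty$ otherwise.*

The extra term depends on the window and on the density. The force, the potential and the diffusion matrix enter it only through its argument.

*Proof.* Call a variable $X$ *exponentially bounded* if
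$$\lim_{M\to\infty}\limsup_T\frac1T\log\mathbf P(X>M)=-\infty.$$
By (7) and Lemma A2, this holds for $R_T$ and $\|\nabla\mu^\epsilon\|_1$, and hence for $\|j^\epsilon\|_1$. The triple is thus exponentially tight.

At each point, let $-J^+$ and $-J^-$ be the infima, over its neighborhoods $O$, of the $\limsup$ and the $\liminf$ of $T^{-1}\log\mathbf P(O)$. Both $J^+$ and $J^-$ are lower semicontinuous. It remains to show $J^+\ge J\ge J^-$; see [19, Theorem 4.1.11 and Lemma 1.2.18].

We use the notation of Appendix B. There the torus is cut into $n$ cells of side about $\epsilon/m$, and the noise in cell $i$ is represented by an independent Brownian motion $W_i$.

**Upper bound.** Since $\|\nabla\cdot j^\epsilon\|_1\le2/T$, we may assume $\nabla\cdot j=0$. Fix $\theta<1$ and a smooth field $\phi$. Take $A'=A^+$ if $\theta\ge0$ and $A'=A^-$ otherwise, and write $\theta_+=\max(\theta,0)$.

As $R_T$ is exponentially bounded, we may square the inequalities (B1). Together with Lemma B1(ii) they give, up to a negligible error,

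$$
\theta R_T+\int\phi\cdot w\le\frac1T\Big[\frac\theta2\|A'Y\|^2+\sum_{i\in\mathcal G}\phi(c_i)\cdot W_i(t_i)+\theta_+E_{\mathcal B}\Big].
$$

On a small neighborhood of $(\mu,j,r)$ the left side is close to $\theta r+\langle\phi,\omega\rangle$, where $\omega=a^{-1}(j-j_\mu)$.

By Lemma B1(i) we may assume $|\mathcal B|\le sn$, with $s$ as small as we like at fixed $m$. Sum over the possible sets $\mathcal B$, and apply the exponential Chebyshev inequality to each. For a deterministic $\mathcal B$, the term $\theta_+E_{\mathcal B}$ is independent of the other two and contributes a factor at most $(1-\theta_+)^{-sn}$. This factor and the number of sets are both $e^{o(1)T}$ as $s\downarrow0$. Lemma B2 therefore gives

$$
J^+(\mu,j,r)\ge\theta r-\alpha\Lambda_\mu(\theta)+\langle\phi,\omega\rangle-\frac12\int\frac{|\phi|^2\mu}{1-\theta g^2}.
$$

If $I(\mu,j)=\infty$, the supremum over $\phi$ is infinite, by the Riesz representation theorem. Otherwise the supremum of the last two terms is
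$$\frac12\int\frac{|\omega|^2(1-\theta g^2)}{\mu}=I-\theta I_\delta.$$
Optimizing over $\theta$ gives $J^+\ge J$.

**Lower bound at regular pairs.** Let $(\mu,j)$ be regular, let $\theta<1$, and put $e_0=\alpha\,\partial_\theta\Lambda_\mu(\theta)$. We claim that

$$
J^-\big(\mu,j,I_\delta(\mu,j)+e_0\big)\le I(\mu,j)+\theta e_0-\alpha\Lambda_\mu(\theta).\tag{11}
$$

Take $\mathbf P'$ as in (9), and apply Appendix B to it with reference density $\mu$. Tilt once more:

$$
d\mathbf Q\propto e^{\theta\|AY\|^2/2}\,d\mathbf P' .
$$

Choose $p>1$ with $p\theta<1$. The operator in Lemma B2 has squared Hilbert–Schmidt norm $O(N)$, so $\mathbf E'(d\mathbf Q/d\mathbf P')^p\le e^{CT}$, with $C$ independent of $m$. Hence there is $M_0$ such that events of $\mathbf P'$-probability at most $e^{-M_0T}$ have $\mathbf Q$-probability tending to zero. Under $\mathbf Q$, the family $(W_i)$ is centered Gaussian, with covariance at most $(1-\theta_+)^{-1}$ times the original one.

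*The profiles.* Keep $m$ fixed. With $\mathbf Q$-probability tending to one, $\mu^\epsilon$ lies in a compact subset of $L^1$. Cover that set by finitely many small balls, and apply Lemma B1(ii) with the center of each ball as reference density. Each of the resulting Gaussian sums has $\mathbf Q$-variance $O(1/T)$. So for every smooth $\phi$,

$$
\int\phi\cdot w'\to0,\qquad \frac1T\int_0^T\phi(x_t)\cdot dB'_t\to0\qquad\text{in $\mathbf Q$-probability.}\tag{12}
$$

Taking $\phi=a\nabla f$ gives $\int\nabla f\cdot j'_{\mu^\epsilon}\to0$. By compactness and the uniqueness of the stationary density, $\mu^\epsilon\to\mu$ in $L^1$. Then (12) and the bound on $\|j^\epsilon\|_1$ give $j^\epsilon\to j$ in $H^{-d}$. They also show that (9) tends to $I(\mu,j)$ under $\mathbf Q$.

*The cost.* We have $w=w'+v\mu^\epsilon$, so

$$
R_T=R_T'+\int w'\cdot v\,\frac{\mu^\epsilon}u+\frac12\int|v|^2\frac{(\mu^\epsilon)^2}{u}.
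$$

The last term tends to $I_\delta(\mu,j)$. In the middle term, replacing $\mu^\epsilon/u$ by $g^2$ costs at most $C\|w'\|_u\|\mu^\epsilon-\mu\|_1^{1/2}$. That term therefore tends to zero, by (12).

To find $R'_T$, note that the $\mathbf Q$-law of a single $W_i$ has a density with respect to Wiener measure. This density is a ratio of two centered Gaussian densities of $Y_i$, whose variance ratio lies in $[(1+|\theta|)^{-1},(1-\theta_+)^{-1}]$. It is thus uniformly bounded in some $L^q$ with $q>1$, and $\mathbf E_{\mathbf Q}E_i^2\le C$. Since $E_{\mathcal B}\le(|\mathcal B|\sum_iE_i^2)^{1/2}$, Lemma B1(i) makes $E_{\mathcal B}/T$ small under $\mathbf Q$.

By (B2) and Lemma B2, $R'_T$ then concentrates near $e_0$, and $T^{-1}\log(d\mathbf Q/d\mathbf P')$ concentrates near $\theta e_0-\alpha\Lambda_\mu(\theta)$. Both errors vanish as $m\to\infty$. Undoing the two changes of measure proves (11).

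**Lower bound in general.** For $e\le0$ we have $\Psi_\mu(e)=\infty$. For $e>0$, $\Psi_\mu(e)$ is the infimum of $\theta e_0-\alpha\Lambda_\mu(\theta)+e_1$ over the decompositions $e=e_0+e_1$ with $e_0=\alpha\,\partial_\theta\Lambda_\mu(\theta)$, $\theta<1$ and $e_1\ge0$. Indeed, one takes $e_1=0$ when possible, and lets $\theta\uparrow1$ otherwise.

Both $\Lambda_\mu(\theta)$ and its derivative are continuous in $\mu\in L^1$. By (11) and lower semicontinuity, it suffices to find regular pairs that converge to $(\mu,j)$ in $L^1$, and along which $I\to I(\mu,j)+e_1$ and $I_\delta\to I_\delta(\mu,j)+e_1$. Both functionals are continuous on $\mathcal X$, so by Lemma 1 we may assume that $(\mu,j)$ is regular.

Points have zero capacity for $d\ge2$. There are thus smooth $f_l\ge0$ with $\|f_l\|_{H^1}\to0$ and $f_l\ge l$ on shrinking balls $O_l$. Let $\mu_l$ be $(\sqrt\mu+f_l)^2$, normalized. Then $(\mu_l,j)\to(\mu,j)$ in $\mathcal X$.

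Add to $j$ a smooth divergence-free field $q_l$, supported in $O_l$, with $\Sigma(\mu_l,q_l)=4e_1$. Then $\|q_l\|_1\to0$. The cross terms in $I$ and $I_\delta$ vanish in the limit, because $q_l/\sqrt{\mu_l}\to0$ weakly in $L^2$. Finally, $\mu_l/(\mu_l+\delta)\to1$ uniformly on $O_l$, so both functionals gain $e_1$. $\square$

## V. Contractions

### A. Measured entropy production

Let $T\epsilon^d\to\infty$ and let $\Phi$ be any continuous function on $\mathcal X$. By Theorem 2, the decay rate of $\mathbf P(\Phi(\tilde\mu_T,\tilde j_T)\ge s)$ lies between $\inf_{\Phi\ge s}I$ and $\inf_{\Phi>s}I$. This applies to $\sigma$, to the Fisher information, and to $\Sigma$, which is an estimator of entropy production of the kind used in [8].

Take $F=0$. Then (5) gives $I\ge\Sigma/4$, with equality at $\mu=\rho$. For every $U$, every $D$ and every $s>0$,

$$
\lim_{T\to\infty}\frac1T\log\mathbf P\big(\Sigma(\tilde\mu_T,\tilde j_T)\ge s\big)=-\frac s4 .
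$$

This is the exact rate at which an equilibrium system appears to dissipate.

### B. Measured cost at critical resolution

The function $J$ has a single zero. Hence, in probability,

$$
R_T\to\frac{\alpha d}2\|K\|_2^2\int\frac{\rho}{\rho+\delta}\,dx .
$$

Put $\Lambda(\theta)=-\frac d2\int\log(1-\theta\hat K^2)\,dk$, which is finite for $\theta\le1$. For $r>\alpha d\|K\|_2^2/2$,

$$
\lim_{\delta\downarrow0}\lim_{T\to\infty}\frac1T\log\mathbf P(R_T\ge r)=-\sup_{0\le\theta\le1}\{\theta r-\alpha\Lambda(\theta)\},\tag{13}
$$

where the inner limit may be read as either $\limsup$ or $\liminf$.

For the upper bound, use $I_\delta\le I$ and $\Lambda_\mu\le\Lambda$ on $[0,1)$ in (10). For the lower bound, take $(\mu,j)=(\rho,j_\rho)$. By Dini's theorem, $\Lambda_\rho\uparrow\Lambda$ uniformly on $[0,1]$ as $\delta\downarrow0$.

The law (13) is the same for all dynamics (3), however far from equilibrium. As $\alpha\downarrow0$ its rate tends to $r$, the value that $e^{-TI}$ predicts.

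Since $1-\hat K(k)^2$ is of order $|k|^2$ near zero, the number

$$
r_c=\frac{\alpha d}2\int\frac{\hat K^2}{1-\hat K^2}\,dk
$$

is finite exactly when $d\ge3$. For $r\ge r_c$ the rate in (13) is the linear function $r-\alpha\Lambda(1)$. The same mechanism produces condensation in the ideal Bose gas. For $d=2$ there is no such transition.

## Appendix A: Stochastic integrals

**Lemma A1.** *Let $G(x,y)$ be a measurable matrix kernel whose operator norm satisfies $|G(x,y)|^2\le K_\epsilon(x-y)H(x-y)$, where $H$ is a bounded probability density. Put $\zeta_G(x)=T^{-1}\int_0^TG(x,x_t)\,dB_t$. Then*

$$
\mathbf E\,e^{T\|\zeta_G\|_u^2/2}\le(1+1/\delta)^{d\|H\|_\infty/2}.
$$

*Proof.* Define

$$
\ell_t(x)=\delta T+\int_0^tK_\epsilon(x-x_s)\,ds,\qquad 
M_t(x)=\int_0^tG(x,x_s)\,dB_s,\qquad 
S_t=\int\frac{|M_t|^2}{2\ell_t}\,dx .
$$

Then $S_T=T\|\zeta_G\|_u^2/2$. Put $\pi_t=M_t/\ell_t$ and $v_t=\int G(x,x_t)^{\top}\pi_t(x)\,dx$. Itô's formula and the stochastic Fubini theorem give

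$$
dS_t=v_t\cdot dB_t-\frac12\int K_\epsilon(x-x_t)|\pi_t|^2\,dx\,dt+\frac12\int\frac{\operatorname{tr}(GG^\top)(x,x_t)}{\ell_t}\,dx\,dt .
$$

By Cauchy–Schwarz, $|v_t|^2\le\int K_\epsilon(x-x_t)|\pi_t|^2dx$. The last term is at most $\frac d2\|H\|_\infty$ times the increment of $\int\log\ell_t\,dx$. By Jensen's inequality, $\int\log(\ell_T/\ell_0)\,dx\le\log(1+1/\delta)$. Thus $e^{S_T}$ is at most the stated constant times the stochastic exponential of $\int v_t\cdot dB_t$, whose mean is at most one. $\square$

**Lemma A2.** *With $L=N\log(1+1/\delta)$, and constants depending only on $b,D,K$,*

$$
\mathbf E\,e^{cT\|\nabla\mu^\epsilon\|_u^2}\le e^{C(T+L)},\qquad 
\mathbf E\,e^{cT\|w-\zeta\|_u^2/\epsilon^2}\le e^{C(T+L)} .
$$

*Proof.* For a probability measure $\nu$, the commutator $\Gamma\nu=K_\epsilon*j_\nu-j_{K_\epsilon*\nu}$ has the kernel

$$
\Gamma(x,y)=K_\epsilon(x-y)\big[b(y)-b(x)+\nabla\cdot D(y)\big]+\big[D(x)-D(y)\big]\nabla K_\epsilon(x-y).
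$$

Converting (1) to an Itô integral gives

$$
w=\zeta+\zeta_G+a^{-1}\Gamma\bar\mu_T,\qquad G(x,y)=K_\epsilon(x-y)\big[a(x)^{-1}a(y)-1\big].\tag{A1}
$$

Here $|G|\le C\epsilon K_\epsilon$, so Lemma A1 applies to $\zeta_G/(C\epsilon)$.

A smooth, nonnegative, compactly supported function satisfies $|\nabla K|^2\le CK$. Also $|\Gamma|\le C(K_\epsilon+\epsilon|\nabla K_\epsilon|)$. Cauchy–Schwarz therefore gives

$$
\int\frac{|\Gamma\nu|^2}{K_\epsilon*\nu+\delta}\,dx\le\sup_y\int\frac{|\Gamma(x,y)|^2}{K_\epsilon(x-y)}\,dx\le C .\tag{A2}
$$

For a smooth density $\mu$ and a smooth field $j$, multiply $D\nabla\mu=(j-j_\mu)+b\mu-j$ by $\nabla\log(\mu+\delta)$ and integrate. This yields

$$
\int\frac{|\nabla\mu|^2}{\mu+\delta}\le C\Big(1+I_\delta(\mu,j)+\Big|\int(\nabla\cdot j)\log(\mu+\delta)\Big|\Big).\tag{A3}
$$

For the pair (1), $\nabla\cdot j^\epsilon=T^{-1}[K_\epsilon(\cdot-x_0)-K_\epsilon(\cdot-x_T)]$. The last integral in (A3) is then at most $T^{-1}\log(1+\|K\|_\infty N/\delta)\le CL/T$. The first claim follows from (A1)–(A3) and Lemma A1.

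That argument did not use the evenness of $K$. It also applies to the probability densities $K^{(k)}(z)=(1+z_k/2)K(z)$, which lie between $K/2$ and $3K/2$. Put $z=x-y$. Taylor expansion at $x$ gives

$$
\Gamma_i(x,y)=\sum_{k,l}\partial_kD_{il}(x)\,\partial_l\big(z_kK_\epsilon(z)\big)+O\big(\epsilon K_\epsilon+\epsilon^2|\nabla K_\epsilon|\big),
$$

and $z_kK_\epsilon=2\epsilon(K^{(k)}_\epsilon-K_\epsilon)$. Estimating the remainder as in (A2), we obtain

$$
\|\Gamma\bar\mu_T\|_u^2\le C\epsilon^2\Big(1+\|\nabla\mu^\epsilon\|_u^2+\sum_k\big\|\nabla K^{(k)}_\epsilon*\bar\mu_T\big\|_u^2\Big).
$$

The second claim follows from the first, (A1) and Hölder's inequality. $\square$

The same inequalities identify $\mathcal X$, a regularity statement that goes back to [20]. If $I(\mu,j)<\infty$, then (A2) and Cauchy–Schwarz give $I_\delta(K_\epsilon*\mu,K_\epsilon*j)\le C(1+I(\mu,j))$. Apply (A3), and let $\delta\to0$ and then $\epsilon\to0$. This gives $\sqrt\mu\in H^1$, and hence $j/\sqrt\mu\in L^2$. The converse is immediate.

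## Appendix B: Gaussian representation of the noise

Here $\delta$ is fixed, $N/T\to\alpha$, and $\mu$ is a fixed reference density. An unmarked norm is that of $L^2$ or $\ell^2$.

**Cells and clocks.** For a large integer $m$, cut the torus into $n=h^{-d}$ cubes $\Box_i$ of side $h=1/\lceil m/\epsilon\rceil$, with centers $c_i$. Then $n/T\to\alpha m^d$. Let $\mu_i$ be the average of $\mu$ over $\Box_i$, and put

$$
\tau_i=T\bar\mu_T(\Box_i),\qquad t_i=Th^d\mu_i,\qquad s_0=Th^d\delta .
$$

Knight's theorem [15, Theorem V.1.9] states that continuous local martingales starting at zero, with vanishing mutual brackets and diverging brackets, become independent Brownian motions when each is run in its own clock. It applies to the components of $\int1_{\Box_i}(x_t)\,dB_t$, since the process is recurrent. Hence

$$
\int_0^T1_{\Box_i}(x_t)\,dB_t=W_i(\tau_i),
$$

with independent standard $d$-dimensional Brownian motions $W_i$. Define

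$$
Z_i=\frac{W_i(\tau_i)}{\sqrt{\tau_i+s_0}},\qquad 
Y_i=\frac{W_i(t_i)}{\sqrt{t_i+s_0}},\qquad 
E_i=\sup_{t\ge0}\Big[\frac{|W_i(t)|^2}{2(t+s_0)}-\frac d2\log\Big(1+\frac t{s_0}\Big)\Big].
$$

The exponential of the last bracket is a positive martingale starting at one [14]. So $E_i\ge0$ and $\mathbf P(E_i\ge y)\le e^{-y}$.

**Operators.** Let $k_i(x)=\inf_{y\in\Box_i}K_\epsilon(x-y)$. For a set $\mathcal G$ of cells with complement $\mathcal B$, put

$$
p_{\mathcal G}=h^d\sum_{\mathcal G}k_i,\qquad 
\Omega=\{x:k_i(x)=0\text{ for all }i\in\mathcal B\},\qquad 
E_{\mathcal B}=\sum_{\mathcal B}E_i,
$$

$$
AY=h^{d/2}\sum_ik_iY_i,\qquad A^-Y=1_\Omega\,AY,\qquad A^+Y=p_{\mathcal G}^{-1/2}\,h^{d/2}\sum_{\mathcal G}k_iY_i .
$$

We set $A^+Y=0$ where $p_{\mathcal G}=0$. Since $p_{\mathcal G}\le1$ and $\int k_i\le1$, Cauchy–Schwarz shows that all three maps are contractions from $\ell^2$ to $L^2$. The maps $A^\pm$ involve only the cells in $\mathcal G$.

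**Negligible errors.** We use a further parameter $\eta\in(0,\frac12)$. A variable $X$ is *negligible at fixed $m$* if, for every $\gamma>0$,

$$
\limsup_{\eta\downarrow0}\,\limsup_{\varrho\downarrow0}\,\limsup_{T\to\infty}\frac1T\log\mathbf P\big(|X|>\gamma,\ \|\mu^\epsilon-\mu\|_1<\varrho\big)=-\infty .
$$

It is *negligible* if the left side tends to $-\infty$ as $m\to\infty$.

Call cell $i$ *good* if $|\tau_i-t_i|\le\eta s_0/2$, and $|\mu^\epsilon(x)-\mu_i|\le\eta\delta/2$ whenever $|x-c_i|\le\epsilon$.

**Lemma B1.** *Let $\mathcal G$ be the random set of good cells.*

*(i) $|\mathcal B|/n$ is negligible at fixed $m$.*

*(ii) For smooth $\phi$, the quantities*
$$\int\phi\cdot w\,dx,\qquad \frac1T\int_0^T\phi(x_t)\cdot dB_t,\qquad \frac1T\sum_i\phi(c_i)\cdot W_i(t_i)$$
*differ by amounts negligible at fixed $m$. The sum may be restricted to $\mathcal G$.*

*(iii) Up to negligible additive errors,*

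$$
T^{-1/2}\|A^-Y\|\le\sqrt{2R_T}\le T^{-1/2}\big(\|A^+Y\|^2+2E_{\mathcal B}\big)^{1/2},\tag{B1}
$$

$$
\Big|\sqrt{2R_T}-T^{-1/2}\|AY\|\Big|\le3\,(E_{\mathcal B}/T)^{1/2}.\tag{B2}
$$

*Proof of (i).* By Markov's inequality, $|\mathcal B|/n\le2(X_1+X_2)/(\eta\delta)$, where

$$
X_1=\frac1T\sum_i|\tau_i-t_i|,\qquad X_2=h^d\sum_i\sup_{|x-c_i|\le\epsilon}|\mu^\epsilon(x)-\mu_i| .
$$

Fix $s\in(0,1)$. Comparing both profiles with the double convolution gives
$$\|\mu^{s\epsilon}-\mu^\epsilon\|_1\le\epsilon\big(\|\nabla\mu^{s\epsilon}\|_1+\|\nabla\mu^\epsilon\|_1\big).$$
By Lemma A2, this is $\epsilon$ times an exponentially bounded variable.

Convolution with $K_{s\epsilon}$ moves mass between cells only from within distance $s\epsilon$ of their faces. Let $S$ be the $2s\epsilon$-neighborhood of the faces; its volume is at most $Csm$. Then

$$
X_1\le3\|\mu^{s\epsilon}-\mu\|_1+2\int_S\mu .
$$

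For $X_2$, compare $\mu^\epsilon(x)$ with its average over the ball of radius $s\epsilon$ around $x$. Since $\epsilon|\nabla\mu^\epsilon(x)|\le CN\bar\mu_T(\{y:|y-x|\le\epsilon\})$, summing over the cells gives

$$
X_2\le Cs+Cs^{-d}\Big(\|\mu^\epsilon-\mu\|_1+\sup_{|z|\le3\epsilon}\|\mu(\cdot+z)-\mu\|_1\Big).
$$

Let $T\to\infty$, then $\varrho\downarrow0$, then $s\downarrow0$. This proves (i). By the uniform integrability of $\mu$, it also shows that $T^{-1}\sum_{\mathcal B}(\tau_i+t_i+s_0)$ is negligible at fixed $m$.

*Proof of (ii).* Since $\sum\tau_i=\sum t_i=T$, Jensen's inequality gives, for any set $\mathcal B$,

$$
\max\big(\|Z_{\mathcal B}\|^2,\|Y_{\mathcal B}\|^2\big)\le2E_{\mathcal B}+d\,|\mathcal B|\log\Big(1+\frac n{\delta|\mathcal B|}\Big).\tag{B3}
$$

Applied to all cells, this shows that $\|Z\|^2/T$ and $\|Y\|^2/T$ are exponentially bounded at fixed $m$. Applied to the bad cells, the last term divided by $T$ is negligible at fixed $m$, by (i).

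Let $o_i$ be the maximum of $|W_i(t)-W_i(t_i)|$ over $t\ge0$ with $|t-t_i|\le\eta s_0$. The variables $o_i^2/(\eta s_0)$ are independent and have a uniformly bounded exponential moment. So $\sum o_i^2/(s_0T)$ is negligible at fixed $m$. By Cauchy–Schwarz, the same holds for

$$
\frac1T\sum_{\mathcal G}|W_i(\tau_i)-W_i(t_i)|\quad\text{and}\quad\frac1T\sum_{\mathcal B}\big(|W_i(\tau_i)|+|W_i(t_i)|\big).
$$

The three quantities $\int\phi\cdot\zeta$, $T^{-1}\int\phi(x_t)\cdot dB_t$ and $T^{-1}\sum\phi(c_i)\cdot W_i(\tau_i)$ differ by $T^{-1}$ times Itô integrals with integrands $O(\epsilon)$. These differences are superexponentially small. So is $w-\zeta$, by Lemma A2. This proves (ii).

*Proof of (iii).* Put $\zeta^h=T^{-1}\sum_ik_iW_i(\tau_i)$. For $y\in\Box_i$ we have $0\le K_\epsilon(x-y)-k_i(x)\le\min(K_\epsilon(x-y),CN/m)$. Apply Lemma A1 with $H$ uniform on the ball of radius $\epsilon$. It gives $\mathbf E\exp(cmT\|\zeta-\zeta^h\|_u^2)\le e^{CL}$, with constants independent of $m$. We may therefore replace $\sqrt{2R_T}$ by $\|\zeta^h\|_u$.

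Define

$$
V=(Tu)^{-1/2}\sum_{\mathcal G}k_iW_i(\tau_i),\qquad \hat V=h^{d/2}\sum_{\mathcal G}k_iY_i .
$$

If $i$ is good and $k_i(x)>0$, then $(\tau_i+s_0)/(Th^du(x))\in[1-\eta,1+\eta]$. For good $i$ we also have $|Z_i-Y_i|\le o_i/\sqrt{s_0}+\eta|Y_i|$. Cauchy–Schwarz gives

$$
\big\|p_{\mathcal G}^{-1/2}(V-\hat V)\big\|\le\eta\|Z\|+\|(Z-Y)_{\mathcal G}\|,
$$

and the right side divided by $\sqrt T$ is negligible at fixed $m$.

On $\Omega$ we have $\sqrt{T/u}\,\zeta^h=V$ and $\hat V=AY$. This proves the first inequality in (B1).

Next,

$$
Tu\ge\sum_ik_i(\tau_i+s_0)\ge(1-\eta)\,Tu\,p_{\mathcal G}+\sum_{\mathcal B}k_i(\tau_i+s_0).
$$

Using $|x+y|^2/(s+t)\le|x|^2/s+|y|^2/t$, we obtain

$$
T\|\zeta^h\|_u^2\le(1-\eta)^{-1}\big\|p_{\mathcal G}^{-1/2}V\big\|^2+\|Z_{\mathcal B}\|^2 .
$$

With (B3), this proves the second inequality in (B1).

Finally, $\|\sqrt{T/u}\,\zeta^h-V\|\le\|Z_{\mathcal B}\|$ and $\|AY-\hat V\|\le\|Y_{\mathcal B}\|$. With (B3), these give (B2). $\square$

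**Lemma B2.** *Let $\theta<1$, let $\phi$ be smooth, and let $A'$ be one of $A,A^+,A^-$. Let $\mathcal G$ be deterministic, with $|\mathcal B|\le sn$. As $T\to\infty$, then $s\downarrow0$, then $m\to\infty$, uniformly in $\mathcal G$,*

$$
\frac1T\log\mathbf E\exp\Big\{\frac\theta2\|A'Y\|^2+\sum_{\mathcal G}\phi(c_i)\cdot W_i(t_i)\Big\}\to\alpha\Lambda_\mu(\theta)+\frac12\int\frac{|\phi|^2\mu}{1-\theta g^2}.
$$

*Under the law tilted by $e^{\theta\|AY\|^2/2}$, the variable $\|AY\|^2/(2T)$ has variance $O(1/T)$, and its mean tends to $\alpha\,\partial_\theta\Lambda_\mu(\theta)$.*

*Proof.* Identify $\ell^2$ isometrically with the functions that are constant on cells. Then $A'$ becomes an integral operator $\mathsf K'$ on $L^2$, with a nonnegative kernel of range $\epsilon$. Let $\bar g=\sqrt{\mu_i/(\mu_i+\delta)}$ and $f=\phi(c_i)\sqrt{\mu_i}\,1_{i\in\mathcal G}$ on $\Box_i$, and put $\mathsf A=\mathsf K'\bar g$. This is a contraction with $\|\mathsf A\|_{\rm HS}^2\le\|K\|_\infty N$. The Gaussian expectation equals

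$$
\det(1-\theta\mathsf A^*\mathsf A)^{-d/2}\exp\Big\{\frac T2\big\langle f,(1-\theta\mathsf A^*\mathsf A)^{-1}f\big\rangle\Big\}.
$$

Let $\mathsf K$ be convolution with $K_\epsilon$. We have $|\Omega^c|\le Csm^d$ and $\int(1-p_{\mathcal G})\le C/m+s$. Consequently,

$$
\|\mathsf K'-\mathsf K\|_{\rm HS}^2\le CN(1/m+sm^d),\qquad \mathsf K'1\to1\ \text{ in }L^2 .
$$

The second property gives $\mathsf K'\to1$ strongly, first on continuous functions and then on $L^2$. The adjoints converge strongly too, because the $\mathsf K'$ are contractions. Since $\bar g\to g$ and $f\to\phi\sqrt\mu$ in $L^2$, we get $\mathsf A^*\mathsf A\to g^2$ strongly. The resolvent term therefore has the stated limit.

For the determinant, note that $\|\mathsf A-\mathsf Kg\|_{\rm HS}^2=o(N)$ and

$$
\|[g,\mathsf K]\|_{\rm HS}^2\le CN\sup_{|z|\le\epsilon}\|g(\cdot+z)-g\|_2^2=o(N).
$$

For each integer $p\ge1$ it follows that

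$$
\frac1N\operatorname{tr}(\mathsf A^*\mathsf A)^p=\frac1N\int g^{2p}\,dx\sum_{l\in\mathbb Z^d}\hat K(\epsilon l)^{2p}+o(1)\to\int g^{2p}\,dx\int\hat K^{2p}\,dk .
$$

Let $\Phi\in C^1[0,1]$ with $\Phi(0)=0$. Approximating $\Phi(t)/t$ uniformly by polynomials gives
$$\frac1N\operatorname{tr}\Phi(\mathsf A^*\mathsf A)\to\iint\Phi(g^2\hat K^2)\,dx\,dk.$$
The choice $\Phi(t)=\log(1-\theta t)$ gives the determinant. The choice $\Phi(t)=t/(1-\theta t)$ gives the tilted mean, and its square gives the tilted variance. $\square$
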